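\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\opp}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}

\title{Termination of State Transition Systems for SAT\\ with Both Restarting and Forgetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many learnt clauses a clause-learning SAT solver must keep in order to terminate under every decision heuristic when it both restarts and forgets. Mari\'c and Jani\v{c}i\'c proved that their transition system terminates if either rule is left out, and that it can loop if both are present. We prove total correctness with both rules, provided that a set of clauses, updated at each restart, is protected from forgetting. Let there be $n$ variables, let restarts be at least $r$ conflicts apart, and put $k=n-\log_2r$. The number of protected clauses that is necessary and sufficient is $\Theta(3^n/\sqrt n)$ for fixed $r$, and $\Theta(3^k/k^{3/2})$ for $2n\le r<2^{n-3}$. For all $r<2^{n-3}$ it is $3^n/r^{\log_23}$ up to a polynomial factor. We also show that without forgetting the maximum number of learnt clauses is exactly $(3^n-2^{n+1}+1)/2$.
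\end{abstract}

\section{Introduction}

Much of present-day verification relies on solvers for propositional satisfiability (SAT), and most complete solvers are based on conflict-driven clause learning (CDCL). Two of their techniques throw information away. Restarting discards the current partial valuation, and forgetting discards learnt clauses. Each invalidates one of the two standard arguments for termination.

Mari\'c and Jani\v{c}i\'c \cite{MJ} studied this interaction using abstract state transition systems. They proved total correctness of a system that forgets but never restarts, and of a system that may restart after every conflict but never forgets. They also showed that the system with both rules has a cycle. The known remedies within CDCL either suspend one of the rules for long periods \cite{NOT,MJ,BFLW} or keep something from every restart permanently \cite{LM,LSTV}. They do not tell us how much a solver has to remember.

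We answer this question by separating the core of a solver from its heuristics. The core analyses conflicts, backjumps, and marks some learnt clauses as \emph{protected}. The heuristics are arbitrary. They make decisions, order propagations, delete unprotected clauses, and trigger restarts, which must be at least $r$ conflicts apart. Let $m(n,r)$ be the least number of protected clauses with which some core guarantees termination on all formulae in $n$ variables. We prove the following.

\begin{itemize}
\item The system with both rules is totally correct under a simple protection policy, for arbitrary conflict analysis and backjump levels (Theorem~\ref{thm:correct}). This extends both termination theorems of \cite[Section 8]{MJ} and removes their requirement of minimal backjump levels.
\item Without forgetting, at most $(3^n-2^{n+1}+1)/2$ clauses are learnt, and this number is attained (Theorem~\ref{thm:exact}). The earlier bound was $3^n$ \cite{W}.
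\item Our main result (Theorem~\ref{thm:main}) gives $m(n,r)$ up to a constant factor:
\[
m(n,r)=
\begin{cases}
\Theta\bigl(3^n/\sqrt n\bigr)&\text{for fixed } r,\\[3pt]
\Theta\left(\dfrac{3^n}{r^{\log_23}\,(n-\log_2r)^{3/2}}\right)&\text{for } 2n\le r<2^{n-3}.
\end{cases}
\]
In the second range, doubling the distance between restarts divides the required memory by about three.
\item Up to a factor $3^{\varepsilon n}$, the lower bound already holds for formulae of linear size and bounded clause length (Corollary~\ref{cor:sparse}).
\end{itemize}

Section~\ref{sec:background} recalls the known termination results, and Section~\ref{sec:theory} collects definitions and counting tools. Section~\ref{sec:system} treats the system with both rules. Section~\ref{sec:spaced} shows how to profit from spaced restarts, and Section~\ref{sec:lower} proves the matching lower bounds. Related work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusions} concludes.

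\section{Background}\label{sec:background}

A CDCL solver extends a \emph{trail} of literals by decisions and unit propagation. When a clause becomes false, the solver derives a new clause by resolution and learns it. It then \emph{backjumps} to a prefix of the trail in which the new clause is unit.

If there are no restarts, the trail advances in a lexicographic order, whatever is forgotten. If nothing is forgotten, no clause is learnt twice, however often the solver restarts. The second argument is carried out in \cite{MJ} for eager unit propagation and minimal backjump levels. For the combined system, it is observed there that termination follows if forgetting is at some point suspended for $n_f$ steps, or restarting for $n_r$ steps. The numbers $n_f$ and $n_r$ depend on the formula and are shown to exist by a finiteness argument.

\section{Underlying Theory}\label{sec:theory}

We fix a set of $n\ge1$ variables. Logarithms are to base $2$.

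\subsection{Clauses and Trails}

\begin{definition}[Valuations and clauses]
The opposite of a literal $l$ is $\opp l$, and $\opp S=\{\opp l: l\in S\}$ for a set $S$ of literals. A set of literals is \emph{consistent} if it has no two opposite members. \emph{Valuations} and \emph{clauses} are consistent sets of literals. Two valuations are \emph{incompatible} if their union is inconsistent.

A clause $c$ is \emph{true} in a valuation $v$ if $c\cap v\ne\emptyset$, and \emph{false} if $\opp c\subseteq v$. It is \emph{unit} if one of its literals is unassigned and all others are false. It is \emph{active} if it is unit or false. A valuation is \emph{stable} for a set of clauses if none of them is active in it.
\end{definition}

Thus a clause is inactive exactly when it has a true literal or two unassigned literals.

\begin{definition}[Trails]
A \emph{trail} $M$ is a sequence of literals on distinct variables, each marked as a \emph{decision} or as \emph{implied}. We also regard it as a valuation. The \emph{level} of a literal of $M$ is the number of decisions up to and including it, and $M^{[h]}$ is the prefix consisting of the literals of level at most $h$.

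A clause is a \emph{reason} for $l\in M$ if it contains $l$ and the opposites of its other literals precede $l$ in $M$. Each implied literal is stored with one reason, its \emph{antecedent}.
\end{definition}

\subsection{Counting Tools}

For $q\ge1$ put
\[
g(q)=\max_a\,2^a\binom qa,\qquad \gamma(q)=\frac{g(q)}q .
\]
The ratio $g(q)/3^q$ is the largest probability in a binomial distribution with parameter $2/3$. Hence $g(q)\ge 3^q/(q+1)$, $g(q)=\Theta(3^q/\sqrt q)$, and $\gamma(q)=\Theta(3^q/q^{3/2})$.

The first tool is Lubell's argument \cite{Lub}, with signs.

\begin{proposition}\label{prop:lym}
If no clause of $K$ contains another, then $\sum_{c\in K}\bigl(2^{|c|}\binom n{|c|}\bigr)^{-1}\le1$. In particular $|K|\le g(n)$.
\end{proposition}
\begin{proof}
List the variables in random order with random signs. The summand for $c$ is the probability that the first $|c|$ literals form $c$, and these events are disjoint.
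\end{proof}

The second is a special case of the set-pair inequality of Scott and Wilmer \cite{SW}.

\begin{proposition}\label{prop:sw}
Let $(A_1,B_1),\dots,(A_N,B_N)$ be pairs of finite sets with $A_i\cap B_i=\emptyset$ and $|A_i|+|B_i|=q$. Suppose that $|A_1|\le\dots\le|A_N|$ and that $A_i\cap B_j\neq\emptyset$ for $i<j$. Then $\sum_i\binom q{|A_i|}^{-1}\le1$.
\end{proposition}
\begin{proof}
We recall how this follows from the upwards local LYM inequality of \cite{SW}. That inequality states that for $V=\mathbb R^q$, a subspace $W\subseteq\bigwedge^aV$ and $a\le b\le q$,
\[
\dim\bigl(W\wedge\textstyle\bigwedge^{b-a}V\bigr)\big/\binom qb\ \ge\ \dim W\big/\binom qa .
\]
Assign vectors in general position in $V$ to the elements of the sets, and let $w_S$ be the wedge product of the vectors of $S$. Let $Z_j$ be the part of degree $|A_j|$ of the ideal generated by $w_{A_1},\dots,w_{A_j}$. Multiplication by $w_{B_j}$ annihilates $w_{A_i}$ for $i<j$, but not $w_{A_j}$. So $w_{A_j}$ lies outside the ideal generated by $Z_{j-1}$. Therefore $\dim Z_j/\binom q{|A_j|}$ exceeds its previous value (initially $0$) by at least $1/\binom q{|A_j|}$. It never exceeds $1$.
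\end{proof}

The third is the construction of Graham and Sloane \cite{GS}.

\begin{definition}[Codes]
A \emph{code} on a set $X$ of variables is a set of valuations over $X$, all of the same size, with two properties. Every total valuation of $X$ extends a member. Any two distinct members are incompatible, or each has two variables that the other lacks. The code on $X=\emptyset$ is $\{\emptyset\}$.
\end{definition}

\begin{proposition}\label{prop:code}
On $q\ge1$ variables there is a code with at least $\gamma(q)$ members, all nonempty.
\end{proposition}
\begin{proof}
Choose $a\ge1$ with $2^a\binom qa=g(q)$. Number the variables, and classify their $a$-element subsets by their sum modulo $q$. Two sets in one class cannot differ by the exchange of a single element. Take a largest class, and all valuations whose set of variables belongs to it.
\end{proof}

\section{Restarting and Forgetting}\label{sec:system}

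\subsection{States and Rules}

\begin{definition}[State]
Let $F_0$ be the input formula, a set of clauses. A \emph{state} is a tuple $(M,L,K,\mathit{lnt})$, where $M$ is a trail, $L$ is the set of learnt clauses, $K\subseteq L$ is the set of \emph{protected} clauses, and $\mathit{lnt}$ is a Boolean flag. The \emph{initial state} is $([\,],\emptyset,\emptyset,\bot)$.
\end{definition}

\begin{definition}[Conflict analysis]
An \emph{explanation step} replaces a literal $\opp l$ of a clause, where $l$ is an implied literal of $M$, by the other literals of a reason for $l$ from $F_0\cup L$. A clause is \emph{derivable} if it is obtained by zero or more such steps from a clause of $F_0\cup L$ that is false in $M$.
\end{definition}

\begin{definition}[Transition rules]\label{def:rules}
Components that are not mentioned stay unchanged.
\begin{description}
\item[\rn{decide}.] If $M$ is stable for $F_0\cup L$, append an unassigned literal to $M$ as a decision.
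\item[\rn{unitPropagate}.] If $c\in F_0\cup L$ is unit in $M$, append its unassigned literal to $M$, with antecedent $c$.
\item[\rn{backjumpLearn}.] Let $c$ be derivable, $l\in c$ and $h\ge0$. Suppose that $\opp l$ has level greater than $h$ and that all other literals of $\opp c$ have level at most $h$. Replace $M$ by $M^{[h]}$ followed by $l$ with antecedent $c$, add $c$ to $L$, and set $\mathit{lnt}=\top$.
\item[\rn{forget}.] Remove from $L$ a nonempty set of clauses that are neither protected nor antecedents in $M$.
\item[\rn{restart}.] If $\mathit{lnt}=\top$, replace $M$ by $M^{[0]}$, replace $K$ by a subset of $L$, and set $\mathit{lnt}=\bot$.
\end{description}
\end{definition}

\begin{definition}[Outcome states and runs]
A state is \emph{accepting} if $M$ is total and no clause of $F_0\cup L$ is false in $M$. It is \emph{rejecting} if the empty clause is derivable. A \emph{run} is a sequence of transitions from the initial state that stops if it reaches one of these \emph{outcome states}. The restarts divide a run into \emph{epochs}. An application of \rn{backjumpLearn} is called a \emph{backjump}, and $M^{[h]}$ is its \emph{prefix}. Conflicts are counted by backjumps.
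\end{definition}

This is the system of \cite[Section 8]{MJ}, with $K$ added and with conflict analysis merged into the backjump. We allow every backjump level, and forgetting at any time. In one respect we are stricter: a false clause blocks \rn{decide}, as it does in implementations and in \cite{BFLW}. This is needed for the numerical bounds, but not for termination (Remark~\ref{rem:lax}).

\subsection{Properties}

\subsubsection{Invariants}

\begin{lemma}\label{lem:prefix}
Consider a backjump with prefix $P$ that learns $c$ and asserts $l$. Let $d$ be the decision that follows $P$ before the backjump. Then:
\begin{enumerate}
\item $d$ was made in the current epoch, and $P$ is stable for the set $F_0\cup L$ of that moment, hence for $K$;
\item $l$ is unassigned in $P$, and $\opp c\subseteq P\cup\{\opp l\}$;
\item $|P|\le n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A restart removes all decisions, and $K$ is constant during an epoch. So (1) and (2) follow from the guards of the rules. Suppose that $|P|=n-1$. Then the trail is $P\,d$, and no backjump has occurred since $d$ was made, because it would have removed $d$. So $L$ has not grown since then. But a clause that is false in $P\,d$ is active in $P$, contrary to (1).
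\end{proof}

\subsubsection{Soundness and Completeness}

\begin{lemma}\label{lem:sound}
If a run reaches an accepting state, then $M$ is a model of $F_0$. If it reaches a rejecting state, then $F_0$ is unsatisfiable. In any other state, one of \rn{decide}, \rn{unitPropagate} and \rn{backjumpLearn} applies.
\end{lemma}
\begin{proof}
Explanation steps are resolution steps, so all derivable and learnt clauses follow from $F_0$. This gives the second claim, and the first is immediate.

Suppose that some clause is false. Repeatedly explaining the latest implied literal yields a clause consisting of opposites of decisions. Either it is empty or it permits a backjump. If no clause is false and $M$ is not total, then some clause is unit or \rn{decide} applies.
\end{proof}

\subsubsection{Termination}

We first treat the two rules separately. The argument for a single epoch is the standard one \cite{MJ,W}.

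\begin{lemma}\label{lem:epoch}
If every backjump of an epoch asserts its literal at a trail position at least $p$, where $1\le p\le n$, then the epoch has at most $2^{n-p}-1$ backjumps. Every epoch is finite.
\end{lemma}
\begin{proof}
Read positions $p,\dots,n-1$ of the trail as a binary number, with position $p$ most significant. An implied literal counts as $1$, and a decision or an empty position as $0$. By Lemma~\ref{lem:prefix}(3), a backjump changes one of these digits from $0$ to $1$ and keeps the more significant ones. So it increases the number, and no other step of the epoch decreases it. The other steps lengthen $M$ or shrink $L$, so only finitely many of them occur in a row.
\end{proof}

\begin{theorem}[Termination without forgetting]\label{thm:exact}
A part of a run that does not use \rn{forget} has at most
\[
\frac{3^n-2^{n+1}+1}2
\]
backjumps. For every $n$, some run attains this number, using minimal backjump levels.
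\end{theorem}
\begin{proof}
Consider the vector space over $\mathbb F_2$ whose basis is the set of all $3^n$ valuations. Define a linear map by $\partial Q=\sum_{l\in Q}(Q\setminus\{l\})$. Since $\partial\partial=0$ and $3^n$ is odd, its rank is at most $(3^n-1)/2$.

A set of total valuations sums to an element of the kernel exactly when it is closed under changing one sign, that is, when it is empty or contains all of them. So $\partial$ has rank $2^n-1$ on the total valuations. Valuations of different sizes have images with disjoint supports. Hence the rank of $\partial$ on the valuations of size at most $n-1$ is at most
\[
\frac{3^n-1}2-(2^n-1)=\frac{3^n-2^{n+1}+1}2 .
\]

Let the $t$-th backjump have prefix $P_t$, learn $c_t$ and assert $l_t$. Put $Q_t=P_t\cup\{\opp{l_t}\}$, so that $|Q_t|\le n-1$. The basis element $P_t$ occurs in $\partial Q_t$. We claim that it does not occur in $\partial Q_s$ for $s<t$. Let $d$ be the decision that follows $P_t$ just before backjump $t$.
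\begin{itemize}
\item Suppose that $d$ was made after backjump $s$. Then $c_s$ was in $L$ at that moment, so it is inactive in $P_t$. If $Q_s$ were $P_t$ with one more literal, then $\opp{c_s}\subseteq Q_s$ would make $c_s$ active in $P_t$.
\item Otherwise $d$ survived backjump $s$. Then $P_s\supseteq P_t\cup\{d\}$, so $|Q_s|\ge|P_t|+2$.
\end{itemize}
The vectors $\partial Q_t$ are therefore linearly independent, which proves the bound.

For equality, let $F_0$ consist of all clauses of length $n$ over $x_1,\dots,x_n$. For a valuation $P$ over $x_{i+1},\dots,x_n$ put
\[
c(i,P)=\{x_1,\dots,x_{i-1},\opp{x_i}\}\cup\opp P .
\]
If $P$ assigns all these variables, then $c(i,P)\in F_0$. The run has stages $i=1,\dots,n-1$. Stage $i$ starts with the implied literals $\opp{x_1},\dots,\opp{x_{i-1}}$ on the trail, which make all clauses learnt in earlier stages true. It learns $c(i,P)$ for every non-total $P$, in order of non-increasing size, as follows.

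Pick a variable $y\in\{x_{i+1},\dots,x_n\}$ unassigned in $P$. Decide the literals of $P$ and then $x_i$. These decisions are allowed. Indeed, $x_i$ and $y$ are unassigned in every input clause. A clause $c(i,P')$ learnt earlier has $P'\not\subseteq P$, so besides $\opp{x_i}$ it has a second literal that is not false.

The clauses $c(i,P\cup\{y\})$ and $c(i,P\cup\{\opp y\})$ are both present. Propagate with the first, so that the second becomes false. Every false clause contains the opposite of the decision $x_i$, so the state is not rejecting. One explanation step gives $c(i,P)$. Backjump to the minimal level and restart.

The last round of the stage has $P=\emptyset$ and asserts $\opp{x_i}$ at level $0$. The number of backjumps is $\sum_{i=1}^{n-1}(3^{n-i}-2^{n-i})=(3^n-2^{n+1}+1)/2$.
\end{proof}

\begin{example}
For $n=3$ the run has six backjumps, whereas a single epoch has at most three.
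\[
\begin{array}{l|l|l}
\text{level }0&\text{decisions}&\text{learnt clause}\\\hline
&x_2,\ x_1&\{\opp{x_1},\opp{x_2}\}\\
&\opp{x_2},\ x_1&\{\opp{x_1},x_2\}\\
&x_3,\ x_1&\{\opp{x_1},\opp{x_3}\}\\
&\opp{x_3},\ x_1&\{\opp{x_1},x_3\}\\
&x_1&\{\opp{x_1}\}\\
\opp{x_1}&x_2&\{x_1,\opp{x_2}\}
\end{array}
\]
\end{example}

We now admit both rules.

\begin{definition}[Regular restarts]
A restart is \emph{regular} if it \emph{selects} a clause $c\in L$ learnt in the epoch just ended, and replaces $K$ by
\[
\{c'\in K:|c'|\le|c|\}\cup\{c\}.
\]
\end{definition}

Such a clause always exists, because the last learnt clause is an antecedent.

\begin{lemma}\label{lem:K}
Suppose that all restarts are regular. Then a selected clause is not already in $K$, and no member of $K$ contains another. If $K$ is listed in order of most recent selection, then the lengths are non-decreasing, and each member was protected throughout the epochs at whose ends the later members were selected.
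\end{lemma}
\begin{proof}
Let $c$ be selected and let $c'$ be protected during that epoch. If $c'\subseteq c$, then by Lemma~\ref{lem:prefix}(2) the clause $c'$ is active in the prefix of the backjump that learnt $c$. This contradicts Lemma~\ref{lem:prefix}(1). So $c'\not\subseteq c$. The clauses that remain in $K$ are no longer than $c$, so they do not contain $c$ either. The last statement follows from the definition.
\end{proof}

\subsubsection{Correctness}

\begin{theorem}[Correctness with restarting and forgetting]\label{thm:correct}
Every run whose restarts are regular is finite and satisfies $|K|\le g(n)$ throughout. If it cannot be extended, it ends in an accepting state when $F_0$ is satisfiable, and in a rejecting state otherwise.
\end{theorem}
\begin{proof}
The bound follows from Lemma~\ref{lem:K} and Proposition~\ref{prop:lym}. Let $\kappa_a$ be the number of protected clauses of length $a$. Selecting a clause of length $a$ increases $\kappa_a$ and preserves $\kappa_1,\dots,\kappa_{a-1}$. So $(\kappa_1,\dots,\kappa_n)$ increases lexicographically at every restart. It ranges over a finite set, so there are finitely many epochs. Lemmas~\ref{lem:epoch} and~\ref{lem:sound} complete the proof.
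\end{proof}

\begin{remark}\label{rem:lax}
Suppose that only unit clauses block \rn{decide}, as in \cite{MJ}. Epochs are still finite, by the proof of Lemma~\ref{lem:epoch} with positions $1,\dots,n$. A selected clause is unit in a prefix in which no protected clause is unit, so it is not in $K$. Since $|K|\le3^n$, the lexicographic argument still gives termination. Protection has no effect on runs that omit \rn{restart} or omit \rn{forget}. So both termination theorems of \cite[Section 8]{MJ} are covered, with arbitrary backjump levels.
\end{remark}

\section{Spaced Restarts}\label{sec:spaced}

\subsection{Strategies}

\begin{definition}[Strategies and memory]
A run is \emph{$r$-spaced} if every epoch that ends in a restart has at least $r$ backjumps. A \emph{strategy} chooses the clause and the level at each backjump, and the new set $K$ at each restart. Its choices may depend on $F_0$ and on the whole history. All other choices are unrestricted.

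We let $m(n,r)$ be the least $m$ for which some strategy ensures, for every $F_0$, that all $r$-spaced runs are finite and satisfy $|K|\le m$ throughout.
\end{definition}

Theorem~\ref{thm:correct} gives $m(n,r)\le g(n)$. Throughout, we write $k=n-\log r$, so that $3^k=3^n/r^{\log3}$. A literal asserted by a backjump \emph{survives} if it is still on the trail just before the restart that ends its epoch. Long epochs give a saving for any method of conflict analysis.

\begin{corollary}\label{cor:any}
If every restart is regular and selects the antecedent of the first surviving literal, then $r$-spaced runs satisfy $|K|\le\max_{a<k}2^a\binom na$ whenever $K\neq\emptyset$.
\end{corollary}
\begin{proof}
Let $p$ be the least position at which a backjump of the epoch asserts a literal. That literal is the first survivor, and its antecedent has length at most $p$. Lemma~\ref{lem:epoch} gives $r<2^{n-p}$, so $p<k$. Now apply Proposition~\ref{prop:lym}.
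\end{proof}

To reach the optimum we also fix the conflict analysis.

\begin{definition}[Flipping strategy]
At a conflict, explain until only opposites of decisions remain, and backjump to the level just below the latest of these decisions. The backjump thus replaces a trail $P\,d\cdots$ by $P\,\opp d$, where $\opp d$ is implied.

At a restart, number the backjumps of the epoch $1,\dots,R$. Let $t_1<\dots<t_s=R$ be those whose literals survive, and put $t_0=0$ and $\nu_i=t_i-t_{i-1}-1$. Make a regular restart that selects the clause learnt at backjump $t_i$, for an $i$ that maximizes $\nu_i2^{i/4}$.
\end{definition}

The selected clause is an antecedent, so it has not been forgotten. The strategy needs one counter per trail position and does not depend on $r$.

\subsection{Properties}

\subsubsection{Invariants}

Fix an epoch of the flipping strategy. Let backjump $t$ have prefix $P_t$ and flip the decision $d_t$.

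\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item If $t_{i-1}<t<t_i$, then $P_t\supseteq P_{t_i}\cup\{d_{t_i}\}$.
\item If $t<t'$ and $|P_t|=|P_{t'}|$, then $P_t$ and $P_{t'}$ are incompatible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The literal $\opp{d_t}$ does not survive. It is removed by some backjump $t'$ with $t<t'\le t_i$, for otherwise it would precede the survivor $\opp{d_{t_i}}$ and survive too. Then $d_{t'}$ precedes $\opp{d_t}$ on the trail, so $P_t\supseteq P_{t'}\cup\{d_{t'}\}$. The claim follows by downward induction on $t$.

(2) From backjump $t$ until the end of the epoch, the trail begins with a sequence $P\,\opp d$, where $\opp d$ is implied and $P\,d$ is a prefix of $P_t\,d_t$. Indeed, a later backjump either keeps this beginning or flips a decision in $P$.

Take this beginning just before backjump $t'$. The prefix $P_{t'}$ is followed by a decision, so $|P_{t'}|\ne|P|$. Since $|P_{t'}|=|P_t|\ge|P|$, both prefixes are longer than $P$. Hence $d\in P_t$ and $\opp d\in P_{t'}$.
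\end{proof}

\begin{definition}[Witnesses]
Let $c$ be selected at the end of an epoch, and let $D\ge0$ be an integer. A \emph{$D$-witness} for $c$ is a set of pairwise incompatible valuations of size $|c|+D$, each of which contains $\opp c$ and is stable for the protected set of that epoch.
\end{definition}

The next lemma shows that a long epoch produces a large witness.

\begin{lemma}\label{lem:witness}
Suppose that the epoch has at least $r\ge2n$ backjumps, and put $j=\log r-7$. For some integer $D>j$, the selected clause has a $D$-witness with at least $r\,2^{-(D-j)/2}/96$ members.
\end{lemma}
\begin{proof}
Since $s\le n$, we have $\sum_i\nu_i=R-s\ge r/2$. Also $\sum_{i\ge1}2^{-i/4}<6$. So the chosen index $i$ and the number $\nu=\nu_i$ satisfy
\begin{equation}\label{eq:nu}
\nu>r\,2^{-i/4}/12 .
\end{equation}
Let $c$ be the selected clause and put $U=P_{t_i}\cup\{d_{t_i}\}$. The set $\opp c\subseteq U$ consists of decisions, and $U$ also contains the $i-1$ earlier survivors, which are implied. Hence $|U|\ge|c|+i-1$.

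Consider the $\nu$ prefixes $P_t$ with $t_{i-1}<t<t_i$. By Lemmas~\ref{lem:prefix} and~\ref{lem:tree}, they contain $U$, and those of size $|c|+D$ form a $D$-witness. Let $n_D$ be the size of this witness.

Pairwise incompatible extensions of $U$ by $e$ literals number at most $2^e$, because their sets of total extensions are disjoint. So fewer than $\nu/2$ of our prefixes have size at most $|U|+\log\nu-2$. By \eqref{eq:nu}, each of the others has
\[
|P_t|-|c|>\log\nu+i-3>j+3i/4 .
\]
If $n_D<r\,2^{-(D-j)/2}/96$ for every $D>j$, we obtain
\[
\frac\nu2<\sum_{D>j+3i/4}n_D<\frac r{96}\cdot\frac{2^{-3i/8}}{1-2^{-1/2}}<\frac{r\,2^{-i/4}}{24},
\]
which contradicts \eqref{eq:nu}.
\end{proof}

Conversely, few protected clauses can have large witnesses.

\begin{lemma}\label{lem:count}
Let $0\le D<n$ and $w>0$, and suppose that all restarts are regular. At any time, at most $2^D\gamma(n-D+1)/w$ members of $K$ had a $D$-witness of size at least $w$ at their most recent selection.
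\end{lemma}
\begin{proof}
List these clauses as $c_1,\dots,c_N$ in the order of Lemma~\ref{lem:K}, and fix their witnesses. Put $Q_i=\opp{c_i}$, $a_i=|c_i|$ and $q=n-D$. Then $1\le a_1\le\dots\le a_N$.

For a total valuation $\alpha$, let $I(\alpha)$ be the set of indices $i$ such that some member $S_i$ of the $i$-th witness is contained in $\alpha$. For $i\in I(\alpha)$ and $x\in Q_i$, form the pair
\[
A_{i,x}=Q_i\setminus\{x\},\qquad B_{i,x}=(\alpha\setminus S_i)\cup\{x\}.
\]
These two sets are disjoint, and their sizes add up to $q$. Order the pairs by $i$, and arbitrarily for equal $i$.

If $x\ne x'$ are in $Q_i$, then $x'\in A_{i,x}\cap B_{i,x'}$. Now let $i<i'$ be in $I(\alpha)$. By Lemma~\ref{lem:K}, the clause $c_i$ is inactive in $S_{i'}$. It is not true there, because $Q_i$ and $S_{i'}$ are both contained in $\alpha$. So at least two literals of $Q_i$ lie in $\alpha\setminus S_{i'}$, and $A_{i,x}\cap B_{i',x'}\ne\emptyset$ for all $x,x'$.

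Proposition~\ref{prop:sw} therefore gives
\[
1\ \ge\sum_{i\in I(\alpha)}\frac{a_i}{\binom q{a_i-1}}=\sum_{i\in I(\alpha)}\frac{q+1}{\binom{q+1}{a_i}} .
\]
Choose $\alpha$ uniformly at random. The members of a witness are pairwise incompatible, so $i\in I(\alpha)$ with probability at least $w\,2^{-a_i-D}$. Taking expectations,
\[
1\ \ge\ \frac w{2^D}\sum_{i=1}^N\frac{q+1}{2^{a_i}\binom{q+1}{a_i}}\ \ge\ \frac{Nw}{2^D\gamma(q+1)} .\qedhere
\]
\end{proof}

\subsubsection{Termination}

\begin{theorem}[Termination for spaced restarts]\label{thm:flip}
Let $2n\le r\le2^{n-1}$. Every $r$-spaced run of the flipping strategy is finite and satisfies $|K|=O(3^k/k^{3/2})$ throughout, with an absolute constant.
\end{theorem}
\begin{proof}
Finiteness follows from Theorem~\ref{thm:correct}. Assign to each protected clause an integer $D$ as in Lemma~\ref{lem:witness}. Put $x=D-j>0$ and $q=n-D+1=k+8-x$, and note that $q\ge1$. Since $r=2^{j+7}$, Lemma~\ref{lem:count} bounds the number of protected clauses with a given $D$ by
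\[
\frac{96\cdot2^{D+x/2}}r\,\gamma(q)\le2^{3x/2}\gamma(q).
\]
We have $k\le q+x\le q(1+x)$, so this number is
\[
O\left(\frac{3^k}{k^{3/2}}\,(1+x)^{3/2}\Bigl(\frac{2^{3/2}}3\Bigr)^{x}\right).
\]
The values of $x$ are positive and differ by integers, and $2^{3/2}<3$. So the sum over $D$ is $O(3^k/k^{3/2})$.
\end{proof}

\section{Non-termination}\label{sec:lower}

\subsection{Traps}

Let $X$ and $Y$ be disjoint sets of variables, and let $\cA$ be a set of nonempty valuations over $X$ of equal size. An \emph{$A$-clause} is a clause $\opp A\cup c$, where $c$ is a nonempty clause over $Y$.

\begin{definition}[Traps]
A formula $F_0$ is an \emph{$r$-trap} for $\cA$ if the following holds for every $A\in\cA$ and every strategy. Start in a state with an empty trail in which every learnt clause is an $A'$-clause for some $A'\in\cA\setminus\{A\}$. Then one can first decide the literals of $A$ and then continue, without restarting or meeting an outcome state, through $r$ backjumps that keep these decisions and learn only $A$-clauses.
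\end{definition}

\begin{lemma}\label{lem:trap}
On an $r$-trap for $\cA$, every strategy that keeps $|K|<|\cA|$ has an infinite $r$-spaced run.
\end{lemma}
\begin{proof}
At the start of each epoch, forget all unprotected clauses. Fewer than $|\cA|$ clauses remain, so for some $A\in\cA$ none of them is an $A$-clause. Perform the $r$ backjumps for this $A$ and restart. The trail began with a decision, so it is now empty and the argument repeats.
\end{proof}

The following observation is used in both constructions.

\begin{lemma}\label{lem:old}
Let $A\ne A'$ be in $\cA$, and let $v$ be a valuation whose $X$-part is contained in $A$. If $v$ leaves the $Y$-variables of an $A'$-clause unassigned, then this clause is inactive in $v$. In any case it is not false in $v$.
\end{lemma}
\begin{proof}
Since $A'\not\subseteq A$, some literal of $\opp{A'}$ is not false in $v$. An unassigned $Y$-literal is a second such literal.
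\end{proof}

\begin{lemma}\label{lem:comb}
If $n\ge r+2$, there is an $r$-trap for a set $\cA$ of size $g(n-r-1)$.
\end{lemma}
\begin{proof}
Take $|X|=n-r-1$, $Y=\{y_1,\dots,y_r\}$, and one further variable $z$. Let $\cA$ consist of all valuations over $X$ of a size $a\ge1$ that attains $g(|X|)$. Let $F_0$ contain $\opp A\cup\{\opp{y_i},z\}$ and $\opp A\cup\{\opp{y_i},\opp z\}$ for all $A\in\cA$ and all $i$.

Decide the literals of $A$. In round $i=1,\dots,r$, the trail consists of $A$ and the implied literals $\opp{y_1},\dots,\opp{y_{i-1}}$, and every learnt clause has the form $\opp{A'}\cup\{\opp{y_{i'}}\}$ or is an old $A'$-clause. To control the old clauses, we restrict Lemma~\ref{lem:trap} to runs from the initial state, in which, as we now show, all learnt clauses have the first form; the trap property is claimed for such states only.

The trail and its prefixes are stable whenever we decide. An input clause is true or has $z$ and a $Y$-literal unassigned. A clause $\opp{A'}\cup\{\opp{y_{i'}}\}$ with $A'\neq A$ is true, or is inactive by Lemma~\ref{lem:old}. The clauses learnt in this epoch are true.

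Decide $y_i$ and propagate $z$. The only false clause is $\opp A\cup\{\opp{y_i},\opp z\}$, and it has two literals of the current level. The only possible explanation step gives $\opp A\cup\{\opp{y_i}\}$. So this clause is learnt, the backjump is to level $a$, and $\opp{y_i}$ is asserted.
\end{proof}

The restriction made in this proof is harmless, since the run built in Lemma~\ref{lem:trap} visits only such states.

In the second construction, the solver is made to enumerate all valuations of $Y$. A double chain of auxiliary variables forces every decision into every learnt clause.

\begin{lemma}\label{lem:chain}
Let $X\ne\emptyset$ and $Y=\{y_1,\dots,y_j\}$ with $j\ge1$. Partition $X\cup Y$ into blocks $V_1,\dots,V_T$ with $y_j\in V_1$. On each nonempty $V_s\cap X$ take the code of Proposition~\ref{prop:code}, and let $\cA$ consist of all unions of one member from each code.

Then there is an unsatisfiable formula with $2T$ further variables that is an $r$-trap for $\cA$ for every $r<2^j$. If the blocks have size at most $b$, it has at most $2T3^b+1$ clauses, each of length at most $b+3$.
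\end{lemma}
\begin{proof}
A \emph{pattern} of $V_s$ is the union of a member of the code on $V_s\cap X$ and a total valuation of $V_s\cap Y$. Introduce variables $z_s,z'_s$ for $1\le s\le T$. For each pattern $\pi$ of $V_s$, take the clauses
\[
\opp\pi\cup\{\opp{z_{s-1}},\opp{z'_{s-1}},z_s\},\qquad
\opp\pi\cup\{\opp{z_{s-1}},\opp{z'_{s-1}},z'_s\},
\]
where the literals with index $0$ are omitted. Finally, add the clause $\{\opp{z_T},\opp{z'_T}\}$. A total valuation contains a pattern of each block, so the formula is unsatisfiable.

Decide the literals of $A$, and then repeat the following. Decide the unassigned $y_p$ positively, in increasing order of $p$. When all of $Y$ is assigned, propagate $z_1,z'_1,\dots,z_T,z'_T$ and let the strategy backjump. We show by induction that these steps are allowed, and that each backjump learns an $A$-clause containing the opposites of all decisions and flips the last decision. Thus the positive $Y$-literals on the trail are decisions and the negative ones are implied.

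\emph{The decisions are allowed.} Whenever we decide, $y_j$ and all auxiliary variables are unassigned. So every input clause has two unassigned literals.

An old $A'$-clause is inactive while $A$ is being decided, by Lemma~\ref{lem:old}. Afterwards it is true or has two unassigned $X$-literals, because $A$ and $A'$ use different members of one of the codes.

A clause learnt in this epoch contains an implied literal of the trail and the opposites of all decisions before that literal. This holds when the clause is learnt. It is preserved by a later backjump, since one that removes the literal flips one of these decisions. So the clause stays true.

\emph{The backjump is forced.} After the propagations, the only false clause is $\{\opp{z_T},\opp{z'_T}\}$. The trail contains exactly one pattern of each block, so each $z_s$ and each $z'_s$ has exactly one reason. For a decision $d$ in block $V_s$, consider the sequences
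\[
(d,z_s,\dots,z_T)\qquad\text{and}\qquad(d,z'_s,\dots,z'_T).
\]
Every derivable clause contains the opposite of a member of each sequence. This holds for the false clause. An explanation step cannot remove $\opp d$, and if it removes the opposite of another member, it introduces the opposite of the preceding one. In particular, the state is not rejecting.

Apply this first to the last decision $d$. Both sequences then lie on the current level and share only $d$. The learnt clause has only one literal of that level, so this literal is $\opp d$, and the clause has no auxiliary variable. Applying the property to the other decisions shows that the clause contains all their opposites. If $d\in Y$, it is therefore an $A$-clause, and the only admissible backjump level is the one just below $d$.

The valuations of $Y$ thus run through a binary counter, from all positive to all negative. This takes $2^j-1$ backjumps, and we may stop after any $r$ of them.
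\end{proof}

\subsection{Optimality}

\begin{theorem}[Memory needed for termination]\label{thm:main}
Let $k=n-\log r$.
\begin{enumerate}
\item If $n\ge r+2$, then $g(n-r-1)\le m(n,r)\le g(n)$. Hence $m(n,r)=\Theta(3^n/\sqrt n)$ for each fixed $r$. The upper bound holds for arbitrary conflict analysis and backjump levels.
\item If $2n\le r<2^{n-3}$, then $m(n,r)=\Theta(3^k/k^{3/2})$, with absolute constants.
\item For all $1\le r<2^{n-3}$, we have $m(n,r)=\Omega(3^k/n^{3/2})$ and $m(n,r)=O(n^23^k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:correct} and Lemmas~\ref{lem:trap} and~\ref{lem:comb}.

Let $1\le r<2^{n-3}$. Apply Lemma~\ref{lem:chain} with one block, $j=\lfloor\log r\rfloor+1$ and $|X|=n-j-2$. Then $|X|\ge1$ and $k-3\le|X|<k$. Lemma~\ref{lem:trap} gives
\[
m(n,r)\ge\gamma(|X|)=\Omega(3^k/k^{3/2}),
\]
which proves the lower bounds in (2) and (3). For $r\ge2n$ the upper bounds follow from Theorem~\ref{thm:flip}. For $r<2n$ we have $m(n,r)\le3^n=3^kr^{\log3}\le4n^23^k$.
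\end{proof}

The runs of Lemma~\ref{lem:trap} forget only directly after a restart, and both constructions tolerate further forgetting during an epoch. So the lower bounds also apply to a solver that controls all deletions itself, even if only the clauses carried across a restart are counted.

The formulae used so far are exponentially large. This is not the source of the exponential bound.

\begin{corollary}\label{cor:sparse}
For each $\varepsilon>0$ there is a constant $w$ such that the following holds for all large $n$ and all $1\le r\le2^{(1-\varepsilon)n}$. There is an unsatisfiable formula with at most $wn$ clauses, each of length at most $w$, on which every strategy that keeps $|K|<3^{k-\varepsilon n}$ has an infinite $r$-spaced run.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:chain} with $T=\lfloor n/(b+2)\rfloor$ blocks of size $b$. Let $\lceil(\lfloor\log r\rfloor+1)/b\rceil$ of them make up $Y$, and the others $X$. Then
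\[
|X|\ge k-\frac{2n}{b+2}-2b-1,\qquad
|\cA|\ge\gamma(b)^{|X|/b}\ge3^{|X|}\bigl(b(b+1)\bigr)^{-n/b}.
\]
Since $k\ge\varepsilon n$, a sufficiently large constant $b$ gives $X\ne\emptyset$ and $|\cA|\ge3^{k-\varepsilon n}$ for all large $n$. Now apply Lemma~\ref{lem:trap}.
\end{proof}

\begin{remark}\label{rem:phase}
Exponential memory is needed for $r=1$ even if the strategy also chooses the sign of every decision. Let $n\ge4$, $|X|=n-2$ and $a=\lfloor|X|/2\rfloor$. Take all clauses that consist of $a$ literals over $X$, a literal on $y$ and a literal on $z$. Suppose that fewer than $\binom{n-2}a$ clauses are protected. In each epoch, forget the others, and branch on $a$ variables of $X$ that are not the $X$-variables of a protected clause. Then branch on $y$ and propagate $z$. As in Lemma~\ref{lem:comb}, these decisions are allowed and the learnt clause must consist of their opposites. So this can be repeated forever.
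\end{remark}

\section{Related Work and Discussions}\label{sec:related}

The closest work is \cite{MJ}, whose system builds on those of Nieuwenhuis, Oliveras and Tinelli \cite{NOT} and of Krsti\'c and Goel \cite{KG}. In \cite{NOT}, termination with restarts requires increasing periodicity. Blanchette, Fleury, Lammich and Weidenbach \cite{BFLW} verified CDCL with restarts governed by an unbounded function, which covers the Luby sequence. A recent formalization in Rocq \cite{DA} treats DPLL transition systems. Weidenbach's notes \cite{W} bound the number of learnt clauses by $3^n$ without forgetting, and by $2^n$ without restarts. Theorem~\ref{thm:exact} shows that the difference between the two bases is real. Together with Lemma~\ref{lem:epoch}, it also gives explicit counterparts, measured in conflicts, of the numbers $n_f$ and $n_r$ of \cite{MJ}.

The idea of securing completeness by keeping a few clauses from each restart is not new. It appears in the work of Lynce and Marques-Silva on unrestricted backtracking \cite{LM}, and in nogood recording from restarts \cite{LSTV}. The backjumps of our flipping strategy are a form of conflict-directed backjumping \cite{Pro}. Our additions are the rules for selecting and releasing clauses, the resulting bounds, and their optimality.

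Ginsberg \cite{Gin} calls an algorithm strongly systematic if it is systematic under every restart policy. He shows that the usual solvers generally lack this property, and gives an algorithm, \textsc{flex}, that has it with polynomial memory. That algorithm is a different search procedure, rather than a deletion policy for the rules above. Theorem~\ref{thm:main} and Corollary~\ref{cor:sparse} show that some such change is unavoidable. While decisions are unrestricted, no choice of conflict analysis, backjump levels and deletions achieves termination with polynomial memory under frequent restarts.

Lemma~\ref{lem:prefix} expresses the known fact that learnt clauses strengthen unit propagation. This fact underlies the simulations of resolution in \cite{PD,AFT}. Elffers et al.\ \cite{Elf} prove trade-offs between time and memory for CDCL, viewed as a proof system in which decisions may be chosen favourably. Here decisions are adversarial and the issue is termination itself. The rank argument in Theorem~\ref{thm:exact} follows the linear-algebra method for weak saturation (see Kalai \cite{Kal}), applied to the boundary map of the cross-polytope.

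Our results have some limits. Unlike those of \cite{MJ}, the proofs have not been machine-checked. For unbounded $r<2n$, we determine $m(n,r)$ only up to a polynomial factor. The optimum for growing $r$ uses decision clauses and non-minimal backjump levels. For a solver committed to first-UIP learning and minimal levels, our bounds match for fixed $r$, but for growing $r$ we have only the lower bound of Theorem~\ref{thm:main} and the upper bound of Corollary~\ref{cor:any}. Finally, the lower bounds do not show that any particular decision heuristic loops.

\section{Conclusions}\label{sec:conclusions}

A CDCL solver can restart after every conflict, forget at any time, and remain totally correct, provided that each restart protects one new clause and releases the longer ones. For any fixed restart interval, this policy protects the optimal number of clauses up to a constant factor. When restarts are $r$ conflicts apart, the optimal number is $3^n/r^{\log_23}$ up to a polynomial factor, and it is known up to a constant factor for $2n\le r<2^{n-3}$. This quantifies the transition between the terminating and non-terminating systems of Mari\'c and Jani\v{c}i\'c.

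\end{document}
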